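\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{notation}{Notation}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fr}{Fr}

\title{Short proofs of the comparison theorems for $n$-quasi-isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melikhov and Repov\v{s} showed that $\omega$-quasi-isotopy of links in $S^3$ is the same relation as PL isotopy. The heart of their proof is a finiteness theorem: a polyhedron in a compact $3$-manifold that begins a long enough chain of homologically trivial inclusions lies in a homology ball. We prove this by an elementary count in the $2$-skeleton of a triangulation, with no use of incompressible surfaces, Haken's finiteness theorem or Ramsey's theorem. The required length comes out linear in the size of the triangulation, and orientability is not needed.

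We also give a short direct proof of their theorem that $k$-quasi-isotopy implies $(k+1)$-cobordism.
\end{abstract}

\maketitle

\section{Introduction}

This note reproves the two comparison theorems of Melikhov and Repov\v{s} \cite{MR2}. The main part is \S2, which treats $\omega$-quasi-isotopy and the finiteness theorem behind it. The comparison with $k$-cobordism occupies \S3 and does not rely on \S2. Familiarity with \cite{MR1} or \cite{MR2} is not assumed. Their applications to numerical link invariants are not revisited.

Spaces and maps are PL, and homology has integer coefficients. $\Int$ and $\Fr$ denote the topological interior and frontier in the ambient $3$-manifold.

\subsection{Definition}
Let $f\colon N\to M$ be a proper map of a compact $1$-manifold to a $3$-manifold, with a single double point $x$. Following \cite{MR2}, call $f$ a \emph{$k$-quasi-embedding} if there are polyhedra $\{x\}=P_0\subset\dots\subset P_k\subset M$ and arcs $J_0\subset\dots\subset J_k\subset N$, with $\partial J_0=f^{-1}(x)$, such that
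\begin{enumerate}
\item[(i)] $f^{-1}(P_i)\subset J_i$ for $i\le k$;
\item[(ii)] for $i<k$, $P_{i+1}$ is a compact $3$-manifold and $J_{i+1}$ is a closed arc;
\item[(iii)] for $i<k$, $P_i\cup f(J_i)$ lies in $P_{i+1}$ and is null-homotopic there.
\end{enumerate}
In the \emph{weak} version the inclusion in (iii) need only be zero on reduced homology. In the \emph{strong} version each $P_{i+1}$ is a ball. Here $k$ may be any ordinal. For $k=\omega$ the definition amounts to having $P_i$ and $J_i$ for all finite $i$. Links are \emph{(weakly, strongly) $k$-quasi-isotopic} if they are related by ambient isotopies and crossing changes whose singular links are (weak, strong) $k$-quasi-embeddings. \emph{PL isotopy} means PL homotopy through embeddings. As is well known, it is generated by ambient isotopy and tying local knots.

Say that $f$ is \emph{local in} a compact $3$-manifold $Q\subset M$ if $J=f^{-1}(Q)$ is an arc containing $J_0$ and $f|_J$ is proper in $Q$. If $Q$ is a homology ball (a ball), then $f$ is a weak (strong) $k$-quasi-embedding for every ordinal $k$: put $P_i=Q$ and $J_i=J$ for all $i\ge1$.

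\subsection{$n$-Splitting}
Let $A,B\subset M$ be compact polyhedra. In Smythe's terminology \cite{Sm2}, $A$ is \emph{$n$-split} from $B$ if there are compact polyhedra
\[
A\subset P_0\subset P_1\subset\dots\subset P_{n+1}\subset M\setminus B
\]
with every inclusion $P_i\subset P_{i+1}$ zero on reduced homology.

\section{$\omega$-Quasi-isotopy}

\subsection{Finiteness results}
The next two statements are Theorem 2.5 and Corollary 2.6 of \cite{MR2}, with orientability dropped.

\begin{theorem}\label{omega}
Every weak $\omega$-quasi-embedding in a compact $3$-manifold is local in a homology ball. Hence links in such a manifold are weakly $\omega$-quasi-isotopic if and only if they are weakly $\omega_1$-quasi-isotopic.
\end{theorem}

\begin{corollary}\label{pl}
Let $M$ be a compact $3$-manifold in which every homology ball is a ball, for instance $S^3$. Then all three versions of $\omega$-quasi-isotopy coincide with PL isotopy for links in $M$.
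\end{corollary}

Both rest on the finiteness theorem \cite[Theorem 2.8]{MR2}, which we prove in the following sharper form.

\begin{theorem}\label{finite}
Let $M$ be a compact connected $3$-manifold, and let $A,B$ be subcomplexes of a triangulation $T$ of $M$, with $A\ne\varnothing$ and $B\cup\partial M\ne\varnothing$. Suppose that $T$ has $v$ vertices and $t$ triangles. If $A$ is $(v+t+2)$-split from $B$, then $A$ has a neighborhood in $M\setminus B$ that is a homology ball.
\end{theorem}

The existence of some bound goes back to Smythe \cite{Sm2} for $M=S^3$; see \cite[\S2.2]{MR2} for the scope of his argument. A related result on acyclic sets is due to McMillan \cite{Mc1,Mc2}. The general proof in \cite{MR2} thickens the $P_i$ to manifolds and makes their frontiers incompressible and boundary-incompressible. It then applies a boundary-pattern version of Haken's finiteness theorem, and iterates Ramsey's theorem to make all the components of two frontiers parallel at once.

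Here the frontiers are instead put in normal position on the $2$-skeleton, and we count the layers between them. One application of the pigeonhole principle then handles all components together. We never need two frontiers to be parallel, only one inclusion to be onto on $H_1$.

Several ingredients are old. The normalizing moves and the count of exceptional regions are Kneser's \cite{Kn} (see \cite{Ba} for an account), and their use on a $2$-complex is familiar from Dunwoody's tracks \cite{Du}. That surgery preserves the vanishing of the maps on $H_1$ is the observation behind \cite[Lemma 2.9]{MR2}, which refers to \cite{Mc1}. The treatment of the set $E$ below adapts an argument from \cite[Lemma 2.10]{MR2}, which refers to \cite{Sm2}. The two deductions that follow are essentially those of \cite{MR2}.

\begin{proof}[Proof of Theorem \ref{omega}]
We may take $M$ connected. Let $f$ be a weak $\omega$-quasi-embedding, and let $C$ be the component of $N$ containing $J_0$. If $C$ is an arc, put $M'=M$. If $C$ is a circle, obtain $M'$ by removing the interior of a small ball around $f(y)$, for some $y\in C\setminus J_0$. In both cases $\partial M'\ne\varnothing$. Put $A=f(C)\cap M'$ and $B=f(N\setminus C)$.

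The small ball can be slid along $f(C\setminus J_0)$, so the homeomorphism type of $(M',A,B)$ is independent of the choices. We can therefore fix the number $n=v+t+2$ of Theorem \ref{finite} first, and then choose the ball to miss $P_{n+1}\cup f(J_{n+1})$.

By (i), for $i\le n+1$ the polyhedron $P_i\cup A$ misses $B$, and consists of $P_i\cup f(J_i)$ with at most two arcs attached, each by one end. So by (iii) these polyhedra show that $A$ is $n$-split from $B$ in $M'$. The map $f$ is local in the homology ball given by Theorem \ref{finite}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pl}]
By Theorem \ref{omega}, each crossing change of a weak $\omega$-quasi-isotopy takes place in a ball that meets the link in one proper arc. Two proper arcs in a ball with the same ends are PL isotopic rel ends, by the Alexander trick. Conversely, a local knot can be untied by crossing changes inside its ball, and these form a strong $\omega$-quasi-isotopy.
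\end{proof}

\subsection{Proof of the finiteness theorem}

\begin{notation}
Put $n=v+t+2$, and let $P_0,\dots,P_{n+1}$ show that $A$ is $n$-split from $B$. Let $X$ be the $2$-skeleton of $T$. Chains are taken in subdivisions of $T$.

Let $\hat A\supset A$ be the union of the simplices of $T$ that lie in $P_1$. A $2$-cycle in $A$ bounds a $3$-chain in $P_1$. Since its boundary lies in $X$, this chain has constant multiplicity on each tetrahedron of $T$, and so lies in $\hat A$. Thus
\begin{equation}\label{h2}
H_2(A)\to H_2(\hat A)\quad\text{is zero.}
\end{equation}

A \emph{tower} is a sequence of compact $3$-manifolds $M_1,\dots,M_{n+1}\subset M\setminus B$ such that
\begin{itemize}
\item $\hat A\subset\Int M_1$ and $M_i\subset\Int M_{i+1}$;
\item the frontiers $F_i=\Fr M_i$ are proper surfaces transverse to $T$;
\item each map $H_1(M_i)\to H_1(M_{i+1})$ is zero.
\end{itemize}
Nested regular neighborhoods of $P_1,\dots,P_{n+1}$, in general position, form a tower. Write $F=\bigcup F_i$. An open simplex of $T$ that meets $F$ is disjoint from the subcomplex $\hat A\cup B$.
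\end{notation}

\begin{lemma}\label{normal}
There is a tower for which $F$ meets each triangle of $T$ only in arcs joining distinct edges.
\end{lemma}

\begin{proof}
Choose a tower minimizing first the number of points of $F$ on edges, and then the number of circles of $F$ inside triangles. Suppose the conclusion fails. An innermost circle, or failing that an outermost arc returning to its edge, cuts off a disk $D$ in some triangle. This disk meets $F$ only in that circle or arc $\alpha$, say $\alpha\subset F_i$.

Let $R$ be a small regular neighborhood of $D$ in $M$. It is a ball that misses $\hat A\cup B$ and all $F_j$ with $j\ne i$. We replace $M_i$ by a manifold $M_i'$ as follows.

If $D$ lies outside $M_i$, put $M_i'=M_i\cup R$. The intersection $M_i\cap R$ is a regular neighborhood of $\alpha$ in $M_i$, so it is connected. By Mayer--Vietoris, $H_1(M_i)\to H_1(M_i')$ is onto.

If $D$ lies inside $M_i$, put $M_i'=\overline{M_i\setminus R}$. The ball $M_i\cap R$ meets $\partial M_i$ in a regular neighborhood of $D\cap\partial M_i$. The latter set is $\alpha$, $\partial D$ or $D$, so it is connected. Hence the rest of the boundary of this ball, along which it meets $M_i'$, consists of disks. By Mayer--Vietoris, $H_1(M_i')\to H_1(M_i)$ is injective.

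In either case the maps $H_1(M_{i-1})\to H_1(M_i')\to H_1(M_{i+1})$, where defined, are both zero. So we again have a tower. If $\alpha$ is an arc, two points on an edge have disappeared. If $\alpha$ is a circle, it has disappeared and the points on edges are unchanged. This contradicts minimality.
\end{proof}

\begin{lemma}\label{layer}
There is a compact $3$-manifold $Q\subset M\setminus B$ with $\hat A\subset\Int Q$ and $H_1(Q)=0$.
\end{lemma}

\begin{proof}
Take the tower of Lemma \ref{normal} and put $X_i=M_i\cap X$. The arcs of $F$ cut each triangle into regions of three kinds: regions containing a vertex, at most one hexagon, and \emph{strips} between parallel arcs. There are $v+t+1$ layers $\overline{X_{i+1}\setminus X_i}$ with $1\le i\le n-1$, and each vertex or hexagon lies in at most one of them. So one of these layers, $L=\overline{X_{i+1}\setminus X_i}$, is a union of strips.

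A strip has two sides on $F$ and two \emph{rungs} on edges of $T$. Let its \emph{type} be the number of its sides on $F_i$. This is also the number of ends of either rung on $F_i$. Strips of $L$ meet only along common rungs, so the type is constant on each component of $L$.
\begin{itemize}
\item Components of type $0$ miss $X_i$, so they are components of $X_{i+1}$. Delete them from $X_{i+1}$ and call the result $Y$.
\item A component of type $1$ collapses into $F_i$. Collapse each strip from its side on $F_{i+1}$, and then each rung from its end on $F_{i+1}$.
\item Let $E$ be the union of the components of type $2$. It meets $\overline{X\setminus E}$ only in $F_i$.
\end{itemize}
Thus $Y$ collapses onto $X_i\cup E$. A $1$-cycle $z$ in $X_i\cup E\subset M_{i+1}$ bounds in $M_{i+2}$, hence in $M$, hence in $X$. Write $z=\partial c+\partial c'$, with $c$ in $E$ and $c'$ in $\overline{X\setminus E}$. Then the cycle $z-\partial c=\partial c'$ lies in $(X_i\cup E)\cap\overline{X\setminus E}\subset X_i$. We conclude that
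\begin{equation}\label{onto}
H_1(X_i)\to H_1(Y)\quad\text{is onto.}
\end{equation}

Next we thicken $Y$. For each tetrahedron $\sigma$ of $T$, span the boundary circles of the surface $Y\cap\partial\sigma$ by disjoint proper disks in $\sigma$. The disks cut $\sigma$ into balls, one for each region into which the circles cut $\partial\sigma$. Let $Q$ be the union, over all $\sigma$, of the balls whose regions lie in $Y$.

Then $Q$ is a $3$-manifold whose frontier is the union of the disks, and $Q\cap X=Y$. The disks miss $\hat A\cup B$. A tetrahedron of $\hat A$ has its whole boundary in $Y$, and a tetrahedron of $B$ misses $Y$. So $\hat A\subset\Int Q$ and $Q\cap B=\varnothing$.

Each ball is attached to $Y$ along a connected set, so $H_1(Y)\to H_1(Q)$ is onto. By \eqref{onto}, it remains to show that every $1$-cycle $z$ in $X_i$ bounds in $Q$. We know that $z$ bounds in $M_{i+1}$, so
\[
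z=\sum_\sigma\partial c_\sigma,\qquad c_\sigma\text{ a $2$-chain in }\sigma\cap M_{i+1}.
\]
Neither $z$ nor any other summand enters the interior of $\sigma$, so $\partial c_\sigma$ is a cycle in $X_{i+1}\cap\partial\sigma$. Now $Y$ is a union of components of $X_{i+1}$ and contains $z$. Discarding everything outside $Y$ therefore expresses $z$ as a sum of cycles in the sets $Y\cap\partial\sigma$. Each of these cycles bounds in $Q\cap\sigma$, which is a disjoint union of balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
By Lemma \ref{layer} and \eqref{h2}, $A$ has a compact manifold neighborhood $Q\subset M\setminus B$ such that
\begin{equation}\label{good}
H_1(Q)=0\qquad\text{and}\qquad H_2(A)\to H_2(Q)\ \text{ is zero.}
\end{equation}
Discard the components of $Q$ that miss $A$. Since $\tilde H_0(A)\to\tilde H_0(P_1)$ is zero, the others lie in one component of $M\setminus B$. Join them there by $1$-handles, each connecting two different components. Now $Q$ is connected and still satisfies \eqref{good}.

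As $H_1(Q)=0$, the manifold $Q$ is orientable and $H_2(Q,\partial Q)\cong H^1(Q)=0$. So $H_1(\partial Q)=0$, and $\partial Q$ consists of spheres. There is at least one, because $B\cup\partial M\ne\varnothing$.

Suppose that $S$ is one of several boundary spheres. We claim that some path in $Q\setminus A$ joins $S$ to another of them. If not, triangulate $Q$ with $A$ as a subcomplex. Let $c$ be the sum of the coherently oriented tetrahedra whose interiors can be reached from $S\setminus A$ within $Q\setminus A$. Then $\partial c-[S]$ is a cycle in $A$, so $S$ bounds in $Q$ by \eqref{good}. This is impossible, since a $3$-chain in $Q$ with boundary in $\partial Q$ is a multiple of the fundamental chain.

Make the path a proper arc and drill it out, obtaining a connected neighborhood $Q'$ of $A$. Then $Q$ is $Q'$ with a $2$-handle attached. Hence $H_2(Q')\to H_2(Q)$ is injective, and $H_1(Q')$ is generated by the attaching circle. That circle bounds what is left of $S$. So $Q'$ satisfies \eqref{good} and has one boundary sphere fewer.

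Repeating this, we may assume that $\partial Q$ is a single sphere. Then also $H_2(Q)\cong H^1(Q,\partial Q)=0$, and $Q$ is a homology ball.
\end{proof}

\subsection{Acyclic open sets and simply-connected manifolds}
The other forms of the result in \cite{MR2} follow quickly. First, Theorem \ref{omega} and Corollary \ref{pl} hold in non-compact manifolds with $\omega+1$ in place of $\omega$: work in a compact neighborhood of $P_{\omega+1}\cup f(N)$.

\begin{corollary}
Let $U$ be an acyclic open set in a compact $3$-manifold $M$. Then each compact subset of $U$ lies in a homology ball in $M$.
\end{corollary}

\begin{proof}
Assume $M$ connected, and enlarge the subset to a compact polyhedron $A\subset U$. Let $B$ be a point outside $U$ if $M$ is closed, and empty otherwise. Each compact polyhedron in $U$ lies in a larger one in which its reduced homology dies. So $A$ is $n$-split from $B$ for all $n$, and Theorem \ref{finite} applies.
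\end{proof}

\begin{corollary}
Let $M$ be a homotopy $3$-sphere or a contractible open $3$-manifold. Then $\omega$-quasi-isotopy coincides with PL isotopy for links in $M$ if and only if $M$ is $S^3$ or $\mathbb R^3$.
\end{corollary}

\begin{proof}
For $S^3$ use Corollary \ref{pl}. An $\omega$-quasi-embedding $f$ in $\mathbb R^3$ is local in a ball in $S^3=\mathbb R^3\cup\{\infty\}$. Since $S^3\setminus f(N)$ is connected, a homeomorphism fixing $f(N)$ moves this ball off $\infty$. The proof of Corollary \ref{pl} now applies.

The converse is independent of the finiteness theorem, and uses the same classical results as in \cite{MR2}. If $M$ is neither $S^3$ nor $\mathbb R^3$, it contains a knot $K$ that lies in no ball, by Bing \cite{Bi} in the closed case and by Costich, Doyle and Galewski \cite{CDG} in the open case. By a theorem of Smythe \cite{Sm1} (quoted in \cite[\S2.1]{MR2}), a knot in a $3$-manifold that is PL isotopic to the unknot lies in a ball. So $K$ is not PL isotopic to the unknot.

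However, $K$ is homotopic to the unknot, and every singular knot $f$ in a generic homotopy is an $\omega$-quasi-embedding. Indeed, pick $y\in N\setminus J_0$. Remove from $M$ the point $f(y)$ in the closed case, or a proper ray meeting $f(N)$ only in its origin $f(y)$ in the open case. What remains is a contractible open set $U$ with $f^{-1}(U)=N\setminus\{y\}$. So the $P_i\subset U$ and $J_i\subset N\setminus\{y\}$ can be chosen one after another.
\end{proof}

\section{$k$-Cobordism}

In this section $k$ is finite and the links are closed links in $S^3$. Write $\gamma_1G=G$ and $\gamma_{r+1}G=[G,\gamma_rG]$.

Let two links be joined by disjoint compact connected oriented surfaces $V_1,\dots,V_m\subset S^3\times I$, one for each component. Put $V=\bigcup V_j$ and $G=\pi_1(S^3\times I\setminus V)$. Push each $V_j$ off itself by the normal framing for which all pushed-off loops have linking number zero with $V_j$. This gives homomorphisms $\pi_1(V_j)\to G$. The surface $V$ is an \emph{$r$-cobordism} in the sense of Cochran \cite{Co} and Orr \cite{Orr} if the image of each $\pi_1(V_j)$ in $G/\gamma_rG$ is generated by the boundary circles of $V_j$.

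\begin{theorem}[{\cite[Theorem 3.3]{MR2}}]
$k$-Quasi-isotopic links are $(k+1)$-cobordant.
\end{theorem}

We use the same surface as \cite{MR2}, and normal closures enter as they do in \cite[Lemma 3.1]{MR1}. The proof in \cite{MR2} places a longitude in an iterated normal closure, converts this into a statement about commutators by a separate group-theoretic lemma, and checks the two generators of each handle. Following a whole subgroup down the lower central series makes these steps unnecessary.

\begin{proof}
The track of a $k$-quasi-isotopy consists of disjoint immersed annuli in $S^3\times I$. Near each double point, replace the two crossing disks by an oriented Hopf band. Call the resulting embedded surface $V$.

Fix a double point $(x,s)$, lying on the $j$th annulus, and let $f$ be the singular link at time $s$. Choose nested regular neighborhoods $U_0\subset\dots\subset U_k$ of the polyhedra $P_i\cup f(J_i)$. By (i) we may take each $f^{-1}(U_i)$ to be an arc, and by (iii) each inclusion $U_i\subset U_{i+1}$ is null-homotopic. Put $W_i=U_i\times[s-\varepsilon,s+\varepsilon]$. If $\varepsilon$ and the band are small, each $V\cap W_i$ is a once-punctured torus, properly embedded in $W_i$.

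Take a base point and a meridian $\mu$ of $V$ in $W_0\setminus V$. Let $G_i$ be the image of $\pi_1(W_i\setminus V)$ in $G$. Since $V\cap W_{i+1}$ is connected, $\mu$ normally generates the kernel of $\pi_1(W_{i+1}\setminus V)\to\pi_1(W_{i+1})$. The group $\pi_1(W_i\setminus V)$ maps into this kernel. So $G_i$ lies in the normal closure of $\mu$ in $G_{i+1}$.

If $g=\mu^ah$ with $h\in\gamma_rG$, then $g^{-1}\mu g=\mu[\mu,h]\in\langle\mu\rangle\gamma_{r+1}G$. Hence
\[
G_{i+1}\subset\langle\mu\rangle\gamma_rG\quad\Longrightarrow\quad G_i\subset\langle\mu\rangle\gamma_{r+1}G.
\]
Starting from $G_k\subset\gamma_1G$, we obtain $G_0\subset\langle\mu\rangle\gamma_{k+1}G$.

The pushoff of any loop in $V\cap W_0$ thus equals some $\mu^a$ modulo $\gamma_{k+1}G$. For $k\ge1$ the exponent $a$ is its linking number with $V_j$, which is zero. For $k=0$ the quotient is trivial. So $\pi_1(V\cap W_0)$ dies in $G/\gamma_{k+1}G$.

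Finally, $V_j$ is an annulus in which disjoint disks have been replaced by these punctured tori, one for each double point. Therefore $\pi_1(V_j)\to G/\gamma_{k+1}G$ factors through the fundamental group of the annulus, which either boundary circle generates.
\end{proof}

\begin{thebibliography}{CDG}

\bibitem[Ba]{Ba} D. Bachman, \emph{A note on Kneser--Haken finiteness}, arXiv:math/0210215.

\bibitem[Bi]{Bi} R. H. Bing, \emph{Necessary and sufficient conditions that a $3$-manifold be $S^3$}, Ann. of Math. 68 (1958), 17--37.

\bibitem[Co]{Co} T. D. Cochran, \emph{$k$-Cobordism for links in $S^3$}, Trans. Amer. Math. Soc. 327 (1991), 641--654.

\bibitem[CDG]{CDG} O. L. Costich, P. H. Doyle and D. E. Galewski, \emph{A characterisation of punctured open $3$-cells}, Proc. Amer. Math. Soc. 28 (1971), 295--298.

\bibitem[Du]{Du} M. J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985), 449--457.

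\bibitem[Kn]{Kn} H. Kneser, \emph{Geschlossene Fl\"achen in dreidimensionalen Mannigfaltigkeiten}, Jahresber. Deutsch. Math.-Verein. 38 (1929), 248--260.

\bibitem[Mc1]{Mc1} D. R. McMillan, Jr., \emph{Compact, acyclic subsets of three-manifolds}, Michigan Math. J. 16 (1969), 129--136.

\bibitem[Mc2]{Mc2} D. R. McMillan, Jr., \emph{Acyclicity in three-manifolds}, Bull. Amer. Math. Soc. 76 (1970), 942--964.

\bibitem[MR1]{MR1} S. A. Melikhov and D. Repov\v{s}, \emph{$n$-Quasi-isotopy: I. Questions of nilpotence}, J. Knot Theory Ramifications 14 (2005); arXiv:math/0103113.

\bibitem[MR2]{MR2} S. A. Melikhov and D. Repov\v{s}, \emph{$n$-Quasi-isotopy: II. Comparison}, J. Knot Theory Ramifications 14 (2005); arXiv:math/0103114.

\bibitem[Orr]{Orr} K. E. Orr, \emph{New link invariants and applications}, Comment. Math. Helv. 62 (1987), 542--560.

\bibitem[Sm1]{Sm1} N. Smythe, \emph{Topological invariants of isotopy of links. I}, Amer. J. Math. 92 (1970), 86--98.

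\bibitem[Sm2]{Sm2} N. Smythe, \emph{$n$-Linking and $n$-splitting}, Amer. J. Math. 92 (1970), 272--282.

\end{thebibliography}

\end{document}
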